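\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Sharp Flatness and Size of Free\\
Boundaries in Obstacle Problems with\\
BMO Ingredients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\omega$ be the modulus of mean oscillation of the coefficients and the right hand side of a divergence form obstacle problem. We bound the Reifenberg flatness of the regular free boundary linearly in $\omega$. We then show that the whole free boundary, singular points included, is locally covered by $Cr^{1-n}\exp(C\int_r^1\omega^2\,dt/t)$ balls of radius $r$. In particular its dimension is at most $n-1$ for VMO data. It is rectifiable and has locally finite $\HH^{n-1}$ measure when $\int_0^1\omega^2\,dt/t<\infty$. Examples for the Laplacian show that the covering bound and the condition for finite measure are sharp.
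\end{abstract}

\section{Introduction}

Let $n\ge2$. This paper concerns weak solutions $w\in W^{1,2}(B_1)$ of the obstacle problem
\begin{equation}\label{eq:prob}
 D_i(a^{ij}D_jw)=f\chi_{\{w>0\}},\qquad w\ge0\qquad\text{in }B_1\subset\R^n,
\end{equation}
where $A=(a^{ij})$ and $f$ are measurable and
\begin{equation}\label{eq:bounds}
 A=A^T,\qquad 0<\lambda I\le A\le\Lambda I,\qquad 0<\lambda^*\le f\le\Lambda^*.
\end{equation}
The free boundary is $\Gamma:=B_1\cap\partial\{w>0\}$. Writing $g_B$ for the average of $g$ over $B$, we measure the roughness of the data by
\[
 \omega(r):=\sup_B\ \frac1{|B|}\int_B\big(|A-A_B|+|f-f_B|\big),
\]
where $B$ ranges over the balls in $B_1$ of radius at most $r$. This function is bounded and nondecreasing, and $\omega(0+)=0$ when $A$ and $f$ are in VMO.

Blank and Hao \cite{BH2} proved that for VMO data the zero set has density $0$ or $1/2$ at each point of $\Gamma$. Their main theorem says that the set of regular points, where the density is $1/2$, is Reifenberg vanishing. That is,
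\[
 \theta(x,r):=\frac1r\inf_{H\ni x}D_{\HH}\big(\Gamma\cap B_r(x),\,H\cap B_r(x)\big)
\]
tends to zero locally uniformly on that set, where $H$ is a hyperplane and $D_\HH$ is the Hausdorff distance. They give no rate, and their bound for the size of the whole of $\Gamma$ is that its dimension is less than $n$.

Let $N(S,r)$ be the least number of balls of radius $r$ which cover $S$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\lambda^*,\Lambda^*$. We prove:

\begin{theorem}[Flatness and Size of the Free Boundary]\label{main}
Suppose that \eqref{eq:prob} and \eqref{eq:bounds} hold.
\begin{enumerate}
\item[A.] Given $\alpha,\mu\in(0,1)$, there are $\delta,c,C>0$, depending only on $\alpha$, $\mu$ and universal constants, with the following property. If $x_0\in\Gamma$,
\[
 B_{R/\delta}(x_0)\subset B_1,\quad \omega(R/\delta)\le\delta,\quad |\{w=0\}\cap B_R(x_0)|\ge\mu|B_R|,
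\]
then for $x\in\Gamma\cap B_{R/2}(x_0)$ and $0<r\le cR$,
\begin{equation}\label{eq:mainA}
 \theta(x,r)\le C\Big(\frac rR\Big)^\alpha+Cr^\alpha\int_r^R\frac{\omega(t)}{t^{1+\alpha}}\,dt.
\end{equation}
\item[B.] There is a universal $C$ such that for $x\in\R^n$ and $0<r\le R\le1$,
\begin{equation}\label{eq:mainB}
 N\big(\Gamma\cap B_{1/2}\cap B_R(x),r\big)\le C\Big(\frac Rr\Big)^{n-1}\exp\Big(C\int_r^R\omega(t)^2\,\frac{dt}t\Big).
\end{equation}
\item[C.] If $\int_0^1\omega(t)^2\,dt/t<\infty$, then $\Gamma$ is countably $(n-1)$-rectifiable, and for $x\in\R^n$ and $R\le1$, with $C$ universal,
\begin{equation}\label{eq:mainC}
 \HH^{n-1}\big(\Gamma\cap B_{1/2}\cap B_R(x)\big)\le CR^{n-1}\exp\Big(C\int_0^R\omega(t)^2\,\frac{dt}t\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Part A contains the theorem of Blank and Hao, extends it to data with small BMO seminorm, and gives $C^1$ regularity under Dini mean oscillation. Parts B and C are the principal results. They make no distinction between regular and singular points, and part B requires nothing beyond \eqref{eq:bounds}. It shows that the upper Minkowski dimension of $\Gamma\cap B_{1/2}$ is at most $n-1+C\omega(0+)^2$. Apart from the values of the constants, the dependence on $\omega$ cannot be improved, even for the Laplacian:

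\begin{theorem}[Sharpness]\label{sharp}
Let $\omega_0:(0,1]\to[0,1]$ be nondecreasing. There is a solution of \eqref{eq:prob} with $A=I$ and $1/2\le f\le2$ such that for $0<r\le1$ we have $\omega(r)\le\omega_0(r)+r^{1/6}$ and
\[
 N(\Gamma\cap B_{1/2},r)\ge c\,r^{1-n}\exp\Big(c\int_r^1\omega_0(t)^2\,\frac{dt}t\Big),\qquad c=c(n)>0.
\]
If $\int_0^1\omega_0^2\,dt/t=\infty$, then $\HH^{n-1}(\Gamma\cap B_{1/2})=\infty$. If $\omega_0(0+)=0$, then $f$ is continuous.
\end{theorem}

Part A has several predecessors. For the Laplacian, Blank \cite{B} used a linear stability theorem to control the flatness of the regular set when $f$ is continuous, and to prove $C^1$ regularity when $f$ is Dini. Monneau \cite{Mo} obtained pointwise expansions under an $L^p$ Dini condition on $f$. For variable $A$, Caffarelli's description of the regular and singular sets was extended to Lipschitz coefficients in \cite{FGS} and to H\"older coefficients by Andreucci and Focardi \cite{AF}, whose monotonicity formulas hold under Dini and double Dini continuity. Aleksanyan and Kuusi \cite{AK} proved large-scale decay towards half-space solutions in homogenization.

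Less is known about the size of $\Gamma$. The classical perimeter and measure bounds \cite{BK,C1} and their extensions, such as \cite{CLRT}, differentiate the equation and so need weak derivatives of the data. For H\"older data, \cite{AF} gives rectifiability and $\sigma$-finite measure, but no bound for the area of the regular set near singular points. Recently McCann, O'Brien and Rankin \cite{MOR} proved a dimension bound of one in a planar problem with continuous $f$, after showing that the singular set of that problem is discrete. To our knowledge \eqref{eq:mainC} is new even for H\"older data.

The difficulty is at points and scales where $w$ resembles $\frac12x_n^2$. There the linearized problem is the thin obstacle problem \cite{FS}, and the distance from $w$ to functions of this form need not decay. We instead compare $w$ with its own reflection across a hyperplane. This comparison detects only the odd part of the linearization, which is harmonic, and so the distance to the best reflection does decay. (That the odd part is harmonic is well known, and is used in the expansions at singular points in \cite{FRS}.) We obtain approximating planes which turn by about $\omega$ from one scale to the next, and these change areas only by about $\omega^2$. Near the remaining quadratic profiles $\Gamma$ is close to a plane of codimension two, which yields a gain in the covering. No monotonicity formula for \eqref{eq:prob} is used.

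\section{Preliminaries and Basic Results}

Our notation for planes and profiles is as follows.
\[
\begin{array}{ll}
 \|p\| & |p(0)|+|\nabla p|,\ \text{for an affine function }p\\
 \LL & \text{the affine functions $\ell$ with }|\nabla\ell|=1\\
 \sigma_\ell & \text{the reflection }y\mapsto y-2\ell(y)\nabla\ell\\
 q^1_\ell,\ q^2_\ell & \tfrac12(\ell^+)^2\ \text{and}\ \tfrac12\ell^2\\
 \pi_H & \text{the orthogonal projection onto a hyperplane }H\\
 d_{x,r}(H,H') & r^{-1}\sup_{B_r(x)}|\pi_H-\pi_{H'}|\\
 I(r,R) & \int_r^R\omega(t)^2\,dt/t
\end{array}
\]
A unit vector $e$ is identified with the function $y\mapsto e\cdot y$ in $\LL$. We need two known results about the obstacle problem. The first is a rescaling of \cite[Theorems 3.1 and 3.9]{BH1}; see also \cite[Theorems 2.3 and 2.4]{BH2}.

\begin{theorem}[Growth and Nondegeneracy]\label{growth}
If $x\in\Gamma$ and $B_{2r}(x)\subset B_1$, then $cr^2\le\sup_{B_r(x)}w\le Cr^2$ with universal $c,C>0$.
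\end{theorem}

The lower bound also holds when $w(x)>0$. This is clear if $B_{r/2}(x)$ meets $\Gamma$. If it does not, then $w>0$ on this ball, and testing with a cutoff and using Caccioppoli's inequality gives
$cr^n\le r^{-1}\int_{B_{r/2}(x)}|\nabla w|\le Cr^{n-2}\sup_{B_r(x)}w$.

By a \emph{model solution} we mean a nonnegative solution of $\Delta u=\chi_{\{u>0\}}$. The following facts are in \cite{C2} and \cite{PSU}.

\begin{theorem}[Model Solutions]\label{model}\
\begin{enumerate}
\item Model solutions exist in a ball for all nonnegative $W^{1,2}$ boundary data. Their interior $C^{1,1}$ norms are bounded in terms of their $L^2$ norms, and $L^2$ limits of model solutions are model solutions.
\item A model solution on $\R^n$ with at most quadratic growth is convex.
\item If $\{u=0\}$ has positive lower density at $z\in\partial\{u>0\}$, then every sequence $t\downarrow0$ has a subsequence along which $t^{-2}u(z+t\,\cdot)\to q^1_e$ locally uniformly, for some unit vector $e$.
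\end{enumerate}
\end{theorem}

We rescale so that the averaged equation becomes the model equation. With $B=B_r(x)$, set
\[
 P_{x,r}:=(A_B/f_B)^{1/2},\qquad \Phi_{x,r}(z):=x+rP_{x,r}z,\qquad w_{x,r}:=r^{-2}w\circ\Phi_{x,r}.
\]
Fix a universal $K\ge1$ which bounds the operator norms of $P_{x,r}^{\pm1}$. Suppose that $B_{2r}(x)\subset B_1$, $|x-y|\le r$ and $0<t\le1$. Then
\begin{equation}\label{eq:change}
 w_{y,tr}(z)=t^{-2}w_{x,r}(z_0+tQz),\qquad |Q-I|\le Ct^{-n}\omega(2r),
\end{equation}
where $z_0=\Phi_{x,r}^{-1}(y)$ and $Q=P_{x,r}^{-1}P_{y,tr}$. To see the bound, compare the averages with those over $B_{2r}(x)$, and recall that the square root is Lipschitz on uniformly positive matrices.

\section{Linear Stability and Improvement of Symmetry}

\begin{lemma}[Linear Stability]\label{stab}
Let $L\ge4$, $x\in\Gamma$ and $B_{4KLr}(x)\subset B_1$. Let $u$ be the model solution in $B_L$ with the boundary values of $w_{x,r}$. Then, for a universal $\gamma>0$,
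\[
 \|w_{x,r}\|_{C^\gamma(B_L)}\le C_L,\qquad \|w_{x,r}-u\|_{W^{1,2}(B_L)}\le C_L\,\omega(KLr).
\]
\end{lemma}

\begin{proof}
The function $v=w_{x,r}$ solves \eqref{eq:prob} in $B_{2L}$ with the data
$\tilde A=f_B^{-1}P_{x,r}^{-1}(A\circ\Phi_{x,r})P_{x,r}^{-1}$ and $\tilde f=f_B^{-1}f\circ\Phi_{x,r}$, where $B=B_r(x)$. It is bounded by $C_L$ there, by Theorem \ref{growth}. The estimates of De Giorgi--Nash--Moser and Meyers \cite{Me} bound $v$ in $C^\gamma(B_L)$ and in $W^{1,p}(B_L)$ for a universal $p>2$. The John--Nirenberg inequality on $B_{KLr}(x)$ gives, for each $q<\infty$,
\[
 \|\tilde A-I\|_{L^q(B_L)}+\|\tilde f-1\|_{L^q(B_L)}\le C_{L,q}\,\omega(KLr).
\]
Testing both equations with $\zeta=v-u$, we find
\[
 \int|\nabla\zeta|^2=\int(I-\tilde A)\nabla v\cdot\nabla\zeta+\int(1-\tilde f)\chi_{\{v>0\}}\zeta-\int(\chi_{\{v>0\}}-\chi_{\{u>0\}})\zeta .
\]
The last integrand is nonnegative. H\"older's and Poincar\'e's inequalities finish the proof.
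\end{proof}

We treat the profiles $q^1$ and $q^2$ together. For $\ell\in\LL$ with $|\ell(0)|\le1/2$, put
\[
 T^1_\ell v:=q^1_\ell,\qquad T^2_\ell v:=v\circ\sigma_\ell,\qquad E^i(v,\ell):=\|v-T^i_\ell v\|_{L^2(B_1)}.
\]
Both operations take model solutions in $B_2$ to model solutions in $B_1$, and
\begin{equation}\label{eq:Elip}
 E^i(q^i_\ell,\ell)=0,\qquad |E^i(v,\ell)-E^i(v',\ell)|\le i\,\|v-v'\|_{L^2(B_2)}.
\end{equation}

\begin{lemma}[Moving the Plane]\label{move}
Let $i\in\{1,2\}$, $|e|=1$ and $\ell,\ell'\in\LL$. Suppose that
\[
 \|u-q^i_e\|_{C^1(B_2)},\ \|\ell-e\|,\ \|\ell'-e\|\ \le\ s\ \le\ 1/2 .
\]
Set $g^1(y)=(e\cdot y)^+$ and $g^2(y)=2e\cdot y$. Then
\begin{equation}\label{eq:move}
 |T^i_{\ell'}u-T^i_\ell u-(\ell'-\ell)g^i|\le C(n)\,s\,\|\ell'-\ell\|\quad\text{in }B_1.
\end{equation}
If moreover $B_\rho(z)\subset B_1$, $e\cdot z\ge-\rho/2$ and $s\le s_0(n,\rho)$, then
\begin{equation}\label{eq:rigid}
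 \|\ell'-\ell\|\le C(n,\rho)\,\|T^i_{\ell'}u-T^i_\ell u\|_{L^2(B_\rho(z))}.
\end{equation}
\end{lemma}

\begin{proof}
For $i=1$, \eqref{eq:move} follows from
$q^1_{\ell'}-q^1_\ell=(\ell'-\ell)\int_0^1((1-t)\ell+t\ell')^+dt$.
For $i=2$, write $\nu=\nabla\ell$ and $\nu'=\nabla\ell'$. Then
\[
 \sigma_{\ell'}y-\sigma_\ell y=-2(\ell'-\ell)(y)\,\nu'-2\ell(y)(\nu'-\nu).
\]
We have $e\cdot\nu'=1+O(s)$ and $e\cdot(\nu'-\nu)=(e-\frac{\nu+\nu'}2)\cdot(\nu'-\nu)=O(s|\nu'-\nu|)$. The segment from $\sigma_\ell y$ to $\sigma_{\ell'}y$ lies in $B_2$, within $Cs$ of $\sigma_ey$, so $\nabla u=-(e\cdot y)e+O(s)$ on it. Integrating along this segment gives \eqref{eq:move}.

The ball $B_\rho(z)$ contains a ball of radius $\rho/8$ on which $g^i\ge\rho/4$. Hence $\|pg^i\|_{L^2(B_\rho(z))}\ge c(n,\rho)\|p\|$ for every affine $p$, and \eqref{eq:rigid} follows from \eqref{eq:move}.
\end{proof}

For $i=1$ the next lemma is a familiar improvement of flatness; compare \cite{Mo,AK}. The case $i=2$ is what allows us to reach the singular set.

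\begin{lemma}[Improvement of Flatness and of Symmetry]\label{improve}
There is $C_0=C_0(n)$ such that for each $\kappa\in(0,1/10]$ there is $s>0$ with the following property. Let $i\in\{1,2\}$, let $u$ be a model solution with $\|u-q^i_e\|_{C^1(B_2)}\le s$, and let $\ell\in\LL$ satisfy $\|\ell-e\|\le s$. Then for some $\ell'\in\LL$,
\[
 \|\ell'-\ell\|\le C_0E^i(u,\ell),\qquad
 \|u-T^i_{\ell'}u\|_{L^2(B_{4\kappa})}\le C_0\,\kappa^{3+n/2}E^i(u,\ell).
\]
\end{lemma}

\begin{proof}
Take $e=e_n$, and suppose that $u_k,\ell_k$ are counterexamples with $s\to0$. Then $E_k:=E^i(u_k,\ell_k)$ is positive and tends to zero. Let $\bar u_k=T^i_{\ell_k}u_k$ and $v_k=(u_k-\bar u_k)/E_k$. Since $u_k$ and $\bar u_k$ are both model solutions, $v_k\Delta v_k\ge0$ in $B_1$. Caccioppoli's inequality bounds $v_k$ in $W^{1,2}(B_{3/4})$. A subsequence converges weakly there, and strongly in $L^2$, to some $v$ with $\|v\|_{L^2(B_{3/4})}\le1$.

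On compact subsets of $B_1\cap\{y_n>0\}$ both $u_k$ and $\bar u_k$ are eventually positive, so $v$ is harmonic in the upper half ball. If $i=1$, then by nondegeneracy both eventually vanish on compact subsets of $B_1\cap\{y_n<0\}$, so $v=0$ in the lower half ball. If $i=2$, then $v_k\circ\sigma_{\ell_k}=-v_k$, so $v$ is odd in $y_n$. In either case $v$ has zero trace on $\{y_n=0\}$, and the odd extension of its upper half is harmonic in $B_{3/4}$.

The second order Taylor polynomial of this extension is $y_n(a+b\cdot y)$ with $b\cdot e_n=0$. So in both cases there is an affine $p$ with
\[
 D_np=0,\qquad \|p\|\le C(n),\qquad |v-pg^i|\le C(n)|y|^3\quad\text{in }B_{1/2}.
\]
Put $\ell_k'=(\ell_k+E_kp)/|\nabla\ell_k+E_k\nabla p|$. Since $\nabla\ell_k\cdot\nabla p\to0$, the denominator is $1+o(E_k)$, and so $(\ell'_k-\ell_k)/E_k\to p$. By \eqref{eq:move},
\[
 (u_k-T^i_{\ell_k'}u_k)/E_k\to v-pg^i\quad\text{in }L^2(B_{1/2}).
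\]
If $C_0(n)$ is large enough, then $\ell'_k$ satisfies both conclusions for large $k$. This is a contradiction.
\end{proof}

\section{Approximating Planes and an Alternative}

Fix $\alpha\in(0,1)$, and then $\kappa\in(0,1/10]$ with $C_0\kappa\le\kappa^\alpha$. Constants may now depend on $\alpha$. We use two small parameters $0<\delta_0\le\eta$. The number $\eta$ will be subject to finitely many smallness conditions, which depend only on $\alpha$ and universal constants, and $\delta_0$ is chosen after $\eta$. We write $o(1)$ for a quantity which tends to zero with $\eta$, uniformly over all solutions, points, radii and $\delta_0\le\eta$.

\begin{definition}[Types]
A pair $(x,r)$ has \emph{type} $i\in\{1,2\}$ if $x\in\Gamma$, $B_{32Kr}(x)\subset B_1$, $\omega(8Kr)\le\delta_0$, and
\[
 \|w_{x,r}-q^i_{\ell^0}\|_{L^2(B_4)}\le\eta\quad\text{for some }\ell^0\in\LL.
\]
\end{definition}

For such a pair fix $\ell^0$, let $e=\nabla\ell^0$, and let $u$ be given by Lemma \ref{stab} with $L=8$. Then $u$ is universally bounded in $C^{1,1}(B_6)$. The functions $w_{x,r}$ form a precompact family in $C(\overline{B_4})$. By Theorem \ref{growth}, each limit vanishes at $0$ but not in any neighborhood of $0$. A function $q^i_\ell$ has this property only if $\ell(0)=0$. By compactness,
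\begin{equation}\label{eq:close}
 |\ell^0(0)|+\|w_{x,r}-q^i_e\|_{L^\infty(B_4)}+\|u-q^i_e\|_{C^1(B_2)}=o(1).
\end{equation}
In particular a pair has at most one type. With $s_0=s_0(n,1)\le1/2$ from Lemma \ref{move}, define
\[
 E(x,r):=\min\{E^i(w_{x,r},\ell):\ \ell\in\LL,\ \|\ell-e\|\le s_0\}.
\]
Choose a minimizer $\ell_{x,r}$, and let $H(x,r):=\Phi_{x,r}(\{\ell_{x,r}=0\})$. Since $\ell^0$ is a competitor, $E(x,r)\le i\eta$. By \eqref{eq:Elip}, both $E^i(u,\ell^0)$ and $E^i(u,\ell_{x,r})$ are at most $C\eta$. So \eqref{eq:rigid} and \eqref{eq:close} give
\begin{equation}\label{eq:near}
 \|\ell_{x,r}-e\|=o(1),\qquad \dist(x,H(x,r))=o(1)\,r.
\end{equation}

\begin{lemma}[Decay and Coherence]\label{decay}
There is $C$, independent of $\eta$ and $\delta_0$, such that the following holds when $\eta$ and $\delta_0/\eta$ are small. Let $(x,r)$ have type $i$.
\begin{enumerate}
\item If $i=1$, then $(x,\kappa r)$ has type $1$.
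\item If $(x,\kappa r)$ has type $i$, then $E(x,\kappa r)\le\kappa^\alpha E(x,r)+C\omega(8Kr)$.
\item If $t\in\{\kappa,1\}$, $|x-y|\le r/(4K)$ and $(y,tr)$ has type $i$, then
\[
 d_{x,r}\big(H(x,r),H(y,tr)\big)\le C\big(E(x,r)+E(y,tr)+\omega(8Kr)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=\omega(8Kr)$, and let $u,e$ be as above. In the first two statements take $y=x$ and $t=\kappa$. In \eqref{eq:change} we have $|z_0|\le1/4$ and $|Q-I|\le C\omega\le1/4$. Set $u^*(z)=t^{-2}u(z_0+tz)$. Since $u$ is Lipschitz in $B_6$, Lemma \ref{stab} gives
\begin{equation}\label{eq:ustar}
 \|w_{y,tr}-u^*\|_{L^2(B_4)}\le C\omega.
\end{equation}
Suppose for the moment that $(y,tr)$ has type $i$, with unit vector $e'$. Then $u^*$ is $o(1)$-close in $L^2(B_1)$ both to $q^i_{e'}$ and to $q^i_{e+e\cdot z_0/t}$. The equality $q^i_\ell=q^i_{e'}$ on $B_1$ forces $\ell=e'$ if $i=1$, and $\ell=\pm e'$ if $i=2$. When $i=2$ we may change the signs of $e'$ and $\ell_{y,tr}$ without affecting anything else. By compactness we may therefore assume that
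\begin{equation}\label{eq:match}
 |e'-e|+|e\cdot z_0|=o(1).
\end{equation}

For the first two statements, apply Lemma \ref{improve} to $u$ and $\ell_{x,r}$, and set $\ell''(z)=\ell'(\kappa z)/\kappa$. Then $\|\ell''-e\|=o(1)$ and
\[
 \|u^*-T^i_{\ell''}u^*\|_{L^2(B_4)}\le C_0\kappa\,E^i(u,\ell_{x,r})\le\kappa^\alpha E(x,r)+C\omega.
\]
If $i=1$, this and \eqref{eq:ustar} give $\|w_{x,\kappa r}-q^1_{\ell''}\|_{L^2(B_4)}\le\kappa^\alpha\eta+C\delta_0\le\eta$, which is the first statement. In the second statement, \eqref{eq:match} shows that $\ell''$ is a competitor for $E(x,\kappa r)$, and we conclude by \eqref{eq:Elip} and \eqref{eq:ustar}.

For the third statement let $\tilde\ell(z)=t\,\ell_{y,tr}((z-z_0)/t)$. By \eqref{eq:near} and \eqref{eq:match}, $\|\tilde\ell-e\|=o(1)$. On $B=B_{\kappa/2}(z_0)$ we have
\[
 \|u-T^i_{\tilde\ell}u\|_{L^2(B)}\le E^i(u^*,\ell_{y,tr})\le E(y,tr)+C\omega
\]
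and $\|u-T^i_{\ell_{x,r}}u\|_{L^2(B)}\le E(x,r)+C\omega$. By \eqref{eq:rigid},
\[
 \|\tilde\ell-\ell_{x,r}\|\le C\big(E(x,r)+E(y,tr)+\omega\big).
\]
Now $H(y,tr)=\Phi_{x,r}(\{\hat\ell=0\})$ with $\hat\ell(z)=t\,\ell_{y,tr}(Q^{-1}(z-z_0)/t)$, and $\|\hat\ell-\tilde\ell\|\le C\omega$. The projection onto the zero set of an affine function $p$ is $z\mapsto z-p(z)\nabla p/|\nabla p|^2$. It is Lipschitz in $p$ as long as $\|p\|$ and $1/|\nabla p|$ stay bounded. Applying this to $\ell_{x,r}\circ P_{x,r}^{-1}$ and $\hat\ell\circ P_{x,r}^{-1}$ completes the proof.
\end{proof}

We record the result of iterating this lemma. Given $r_0\le1$, let
\[
 r_k:=\kappa^kr_0,\qquad b_k:=\eta\kappa^{\alpha k}+\sum_{j=0}^k\kappa^{\alpha(k-j)}\omega(8Kr_j).
\]
Say that $x$ has \emph{type $i$ down to $r_k$} if $(x,r_j)$ has type $i$ for $0\le j\le k$. In that case $E(x,r_k)\le Cb_k$. When $\omega(8Kr_0)\le\delta_0$ we have
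\begin{equation}\label{eq:bk}
 b_k\le C\eta,\qquad b_j\le Cb_k\ \ (j\ge k),\qquad \sum_{k=0}^mb_k^2\le C+C\,I(r_m,r_0).
\end{equation}
These follow because $\omega$ is bounded and nondecreasing, using Young's convolution inequality for the last one. Thus, if $x$ and $y$ have type $i$ down to $r_k$ and $r_j$ respectively, $j\in\{k,k+1\}$ and $|x-y|\le r_k/(4K)$, then
\begin{equation}\label{eq:coherent}
 d_{x,r_k}\big(H(x,r_k),H(y,r_j)\big)\le Cb_k.
\end{equation}
The constants in \eqref{eq:bk} and \eqref{eq:coherent} do not depend on $\eta$.

The next result takes the place of the measure theoretic form of Caffarelli's alternative in \cite{BH2}.

\begin{theorem}[A Threefold Alternative]\label{alt}
Fix $\eta$ and $\delta_0$ as in Lemma \ref{decay}. For each $\tau\in(0,1)$ there are $\delta_1\in(0,1)$ and $J\in\mathbb N$ such that, if $x\in\Gamma$, $B_{r/\delta_1}(x)\subset B_1$ and $\omega(r/\delta_1)\le\delta_1$, then at least one of the following holds:
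\begin{enumerate}
\item[(a)] $(y,\kappa^Jr)$ has type $1$ for every $y\in\Gamma\cap B_r(x)$;
\item[(b)] $(x,r)$ has type $2$;
\item[(c)] $\Gamma\cap B_r(x)$ lies within $\tau r$ of an affine plane of dimension $n-2$.
\end{enumerate}
If in addition $|\{w=0\}\cap B_r(x)|\ge\tau|B_r|$, then (a) holds.
\end{theorem}

\begin{proof}
Suppose that for each large $k$ the theorem fails with $\delta_1=1/k$ and $J=k$, for a solution $w^k$, a point $x_k$ and a radius $s_k$. Then (a) fails at some point $y_k$. By Lemma \ref{stab} and Theorems \ref{growth} and \ref{model}, a subsequence of $v_k=w^k_{x_k,s_k}$ converges locally uniformly to a convex model solution $u$ on $\R^n$ with $u(z)\le C|z|^2$. We may assume that $\Phi_{x_k,s_k}^{-1}(y_k)\to z_\infty$. By nondegeneracy, $z_\infty\in\partial\{u>0\}$.

Suppose that the convex set $\{u=0\}$ has an interior point. Then it has positive lower density at $z_\infty$. So for some $j$ and $e$ the function $\kappa^{-2j}u(z_\infty+\kappa^j\cdot)$ is within $\eta/2$ of $q^1_e$ in $L^2(B_4)$. By \eqref{eq:change}, $(y_k,\kappa^js_k)$ has type $1$ for large $k$. By Lemma \ref{decay} so does $(y_k,\kappa^ks_k)$, contrary to the choice of $y_k$.

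Hence $|\{u=0\}|=0$ and $\Delta u=1$. By Liouville's theorem $u$ is a nonnegative quadratic form, and $V=\{u=0\}$ is a proper subspace. The sets $\{v_k=0\}\cap B_K$ eventually lie in any given neighborhood of $V$. Thus for large $k$ the additional density hypothesis is false. Moreover (c) holds if $\dim V\le n-2$, while if $\dim V=n-1$, then $u=q^2_e$ and (b) holds. So $w^k$ is not a counterexample.
\end{proof}

\section{Flatness of the Free Boundary}

\begin{proof}[Proof of Theorem \ref{main}, part A]
Apply Theorem \ref{alt} with $\tau=\mu$, and take $\delta=\delta_1$. Statement (a) persists when $J$ is increased, so we may assume $8K\kappa^{J-1}\le1$. Let $r_0=\kappa^JR$. Every $y\in\Gamma\cap B_R(x_0)$ has type $1$ down to every $r_k$. By \eqref{eq:near}, $\pi_{H(y,r_j)}y\to y$ as $j\to\infty$. Summing \eqref{eq:coherent} and using \eqref{eq:bk},
\begin{equation}\label{eq:dist}
 \dist(y,H(y,r_k))\le C\sum_{j\ge k}b_jr_j\le Cb_kr_k.
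\end{equation}

Let $x\in\Gamma\cap B_{R/2}(x_0)$ and $r\le r_0/(8K)$. Choose $k$ with $r_{k+1}<8Kr\le r_k$. Let $H$ be the plane through $x$ parallel to $H(x,r_k)$, with unit normal $\nu$. By \eqref{eq:coherent} and \eqref{eq:dist},
\begin{equation}\label{eq:slab}
 \Gamma\cap B_{2r}(x)\subset\{\dist(\cdot,H)\le\beta r\},\qquad \beta:=Cb_k.
\end{equation}
This $C$ is independent of $\eta$, so we may assume that $\beta\le1/10$.

For a suitable sign of $\nu$, the points $z_\pm=\Phi_{x,r_k}^{-1}(x\pm r\nu)\in B_1$ satisfy $\pm\nabla\ell_{x,r_k}\cdot z_\pm\ge\kappa/(8K^2)$. For small $\eta$, \eqref{eq:close} and \eqref{eq:near} then give $w(x+r\nu)>0$ and, by nondegeneracy, $w(x-r\nu)=0$. The two components of $B_{2r}(x)$ outside the slab in \eqref{eq:slab} miss $\Gamma$. So $w$ is positive on one of them and zero on the other. Consequently, for each $p\in H\cap B_r(x)$ the segment $[p-r\nu,p+r\nu]$ meets $\Gamma$, necessarily within $\beta r$ of $p$. With \eqref{eq:slab} this gives $\theta(x,r)\le2\beta$.

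Finally $\kappa^{\alpha k}\le C(r/R)^\alpha$, where $C$ now depends on $J$, and
\[
 \kappa^{\alpha(k-j)}\omega(8Kr_j)\le Cr^\alpha\int_{8Kr_j}^{8Kr_j/\kappa}\frac{\omega(t)}{t^{1+\alpha}}\,dt\qquad(0\le j\le k).
\]
These intervals do not overlap and lie in $[r,R]$, so \eqref{eq:mainA} follows.
\end{proof}

\begin{corollary}[The Regular Set]\label{regular}
Let $\{w=0\}$ have upper density greater than $\mu>0$ at $x_0\in\Gamma$. Suppose that $\omega(0+)<\delta$, where $\delta$ is given by part A with $\alpha=1/2$. Then $x_0$ has a neighborhood $U$ with the following properties.
\begin{enumerate}
\item $\limsup_{r\to0}\,\sup_{x\in\Gamma\cap U}\theta(x,r)\le C\omega(0+)$.
\item If $\omega(0+)=0$, then $\{w=0\}$ has density $1/2$ at each point of $\Gamma\cap U$.
\item If $\int_0^1\omega\,dt/t<\infty$, then $\Gamma\cap U$ is a $C^1$ hypersurface.
\end{enumerate}
\end{corollary}

\begin{proof}
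Part A applies for some small $R$, and gives the first statement. If $\omega(0+)=0$, then $b_k\to0$, and the second statement follows from the description of $w$ on the two sides of the slab.

In the third case $\sum b_k<\infty$. By \eqref{eq:coherent}, the normal lines of $H(x,r_k)$ converge uniformly to a line $\R\nu(x)$ which depends continuously on $x$. By \eqref{eq:slab}, $|(y-x)\cdot\nu(x)|/|y-x|\to0$ uniformly as $|y-x|\to0$, for $x,y\in\Gamma$ near $x_0$. So near $x_0$ each line parallel to $\nu(x_0)$ meets $\Gamma$ at most once. It meets $\Gamma$ at least once, because it crosses the slab. Thus $\Gamma$ is locally the graph of a differentiable function with continuous gradient.
\end{proof}

The first two statements, applied on a finite cover of a compact set of regular points, give the main theorem of \cite{BH2}.

\section{Size of the Free Boundary}

The next lemma maps a set with coherent approximating planes into one plane. Gluing projections by a partition of unity goes back to Reifenberg's theorem \cite{R}, and the fact that the distortion is quadratic in the angles is the basis of the parametrizations of Toro \cite{T} and David and Toro \cite{DT}. We need a version in which the sum of squares may be large, so we give a proof. It runs from small scales to large ones.

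\begin{lemma}[Flattening]\label{flatten}
There are $\epsilon,C>0$, depending only on $n$ and $\kappa$, with the following property. Let $\rho_k=\kappa^k\rho_0$ and $0\le\epsilon_k\le\epsilon$. Let $X\subset\R^n$ be finite, with $\diam X<\rho_0$. Suppose that each $x\in X$ carries an integer $k(x)\ge0$ and hyperplanes $H_k(x)$, $0\le k\le k(x)$, such that
\begin{enumerate}
\item $|x-y|\ge\rho_{k(x)}$ for all $y\in X\setminus\{x\}$;
\item $\dist(x,H_k(x))\le\epsilon\rho_k$;
\item $d_{x,\rho_k}(H_k(x),H_j(y))\le\epsilon_k$ whenever $j\in\{k,k+1\}$, $|x-y|\le10\rho_k$ and both planes are defined.
\end{enumerate}
Then there is a map $G$ from $X$ into a hyperplane with $|G(x)-x|\le\rho_0$ and
\[
 \Big|\log\frac{|G(x)-G(y)|}{|x-y|}\Big|\le1+C\sum_{k:\ \rho_k\ge|x-y|}\epsilon_k^2\qquad(x\ne y).
\]
\end{lemma}

\begin{proof}
Let $X_k=\{x:k(x)\ge k\}$, and let $Y_k\subset X_k$ be a maximal set with mutual distances at least $\rho_k$. On the $3\rho_k$-neighborhood of $X_k$ take a smooth partition of unity $\{\zeta_a\}_{a\in Y_k}$ with $\zeta_a=0$ outside $B_{5\rho_k}(a)$ and $|\nabla\zeta_a|\le C/\rho_k$. The supports have bounded overlap. On this neighborhood define
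\[
 F_k:=\sum_{a\in Y_k}\zeta_a\,\pi_a,\qquad \pi_a:=\pi_{H_k(a)}.
\]
Fix $x\in X_k$. Write $\pi=\pi_{H_k(x)}$, $\Pi_k=D\pi$ and $S_k=F_k-\pi$. The third hypothesis gives
\begin{equation}\label{eq:S}
 |S_k|\le C\epsilon_k\rho_k,\qquad |DS_k|\le C\epsilon_k\qquad\text{in }B_{3\rho_k}(x).
\end{equation}
The tangential part of $S_k$ is smaller. Since $\Pi_k(\pi z-z)=0$ and $D\pi_a(\pi_az-z)=0$,
\[
 \Pi_kS_k(z)=\sum_a\zeta_a(z)\,(\Pi_k-D\pi_a)(\pi_az-z).
\]
Differentiating, we get for $z\in B_{3\rho_k}(x)$ and $\xi\in\R^n$
\begin{equation}\label{eq:tang}
 |\Pi_kDS_k(z)\xi|\le C\epsilon_k\Big[\Big(\epsilon_k+\frac{\dist(z,H_k(x))}{\rho_k}\Big)|\xi|+|\xi-\Pi_k\xi|\Big].
\end{equation}

Set $x^{k(x)+1}=x$, and $x^k=F_k(x^{k+1})$ for $k=k(x),\dots,0$. By \eqref{eq:S} and the second hypothesis, $|x^k-x|\le|x^{k+1}-x|+C\epsilon\rho_k$. By induction these points are well defined and
\begin{equation}\label{eq:orbit}
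 |x^k-x|\le C\epsilon\rho_k.
\end{equation}
Put $G(x)=x^0$. Since $Y_0$ is a single point, $G$ takes values in one hyperplane.

Let $y\ne x$, and choose $m$ with $\rho_{m+1}<|x-y|\le\rho_m$. The first hypothesis gives $m\le\min(k(x),k(y))$. Let $\xi_k=x^k-y^k$. By \eqref{eq:orbit}, for small $\epsilon$ both $|\xi_m|$ and $|\xi_{m+1}|$ differ from $|x-y|$ by at most $|x-y|/10$. For $k\le m$ the points $x^{k+1}$ and $y^{k+1}$ lie in $B_{2\rho_k}(x)$, so \eqref{eq:S} gives
\begin{equation}\label{eq:normal}
\begin{gathered}
 \dist(x^k,H_k(x))+\dist(y^k,H_k(x))\le C\epsilon_k\rho_k,\\
 |\xi_k-\Pi_k\xi_k|\le C\epsilon_k|\xi_{k+1}|.
\end{gathered}
\end{equation}
Let $k<m$, and assume $|\xi_{k+2}|\le2|\xi_{k+1}|$, which is true for $k=m-1$. Put $\bar\epsilon=\epsilon_k+\epsilon_{k+1}$. By \eqref{eq:normal} at level $k+1$ and the third hypothesis, the segment $[x^{k+1},y^{k+1}]$ lies within $C\bar\epsilon\rho_k$ of $H_k(x)$, and $|\xi_{k+1}-\Pi_k\xi_{k+1}|\le C\bar\epsilon|\xi_{k+1}|$. Integrating \eqref{eq:tang} along this segment,
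\[
 |\Pi_k\xi_k-\Pi_k\xi_{k+1}|\le C\bar\epsilon^2|\xi_{k+1}|.
\]
The components of $\xi_k$ and $\xi_{k+1}$ normal to $H_k(x)$ are both at most $C\bar\epsilon|\xi_{k+1}|$. The Pythagorean theorem therefore gives
\[
 \big||\xi_k|^2-|\xi_{k+1}|^2\big|\le C\bar\epsilon^2|\xi_{k+1}|^2.
\]
In particular $|\xi_{k+1}|\le2|\xi_k|$, so the induction continues. Multiplying the ratios $|\xi_k|/|\xi_{k+1}|$ for $0\le k<m$ proves the lemma.
\end{proof}

For the rest of this section $\alpha=1/2$. Let $r_k=\kappa^kr_0$ and $\rho_k=c_0r_k$, where $c_0=\kappa/(40K)$. Consider a finite set $X\subset\Gamma$ with $\diam X<\rho_0$ which satisfies the first hypothesis of Lemma \ref{flatten}. Suppose that, for one fixed $i$, each $x\in X$ has type $i$ down to $r_{k(x)}$. By \eqref{eq:near}, \eqref{eq:bk} and \eqref{eq:coherent}, the planes $H_k(x)=H(x,r_k)$ satisfy the other hypotheses with $\epsilon_k=Cb_k$, provided that $\eta$ is small. We now fix such a universal $\eta$, and then $\delta_0$. The resulting map satisfies
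\begin{equation}\label{eq:G}
 \Big|\log\frac{|G(x)-G(y)|}{|x-y|}\Big|\le C+C_1\,I(|x-y|,r_0)
\end{equation}
with universal constants. For $0<t\le1$ define
\[
 \psi(t):=t\exp\big(-C_1I(t,1)\big),\qquad \phi(t):=\psi(t)^{n-1}.
\]
Then $\phi(\tau t)\le\tau^{n-1}\phi(t)$ for $\tau\le1$. Also $\phi(\kappa t)\ge c\phi(t)$, because $\omega$ is bounded.

\begin{lemma}[Covering by Stopping Balls]\label{cover}
Let $i\in\{1,2\}$ and $r_0\le1$, and let $S\subset\Gamma$ have diameter at most $2r_0$. Suppose that each $x\in S$ carries an integer $j(x)\ge0$ such that $(x,r_k)$ has type $i$ for $0\le k<j(x)$. Then there is a countable $X\subset S$ with
\[
 S\subset\bigcup_{x\in X}B_{r_{j(x)}}(x),\qquad \sum_{x\in X}\phi(r_{j(x)})\le C_2\,\phi(r_0),
\]
where $C_2$ is universal.
\end{lemma}

\begin{proof}
For $j=0,1,\dots$ in turn, add to $X$ a maximal $r_j$-separated set among the points with $j(x)=j$ which are not yet covered. The resulting balls cover $S$, and $|x-y|\ge\max(r_{j(x)},r_{j(y)})$ for distinct $x,y\in X$.

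The number of points of $X$ with $j(x)=0$ is at most $C(n)$. The others split into a universal number of sets of diameter less than $c_0r_0$. It suffices to bound the sum over a finite subset of one of these. There we may use \eqref{eq:G} with $k(x)=j(x)-1$, because $\rho_{k(x)}\le r_{j(x)}$. It gives
\[
 |G(x)-G(y)|\ge2c\,r_0\,\psi(|x-y|)/\psi(r_0).
\]
So the $(n-1)$-dimensional discs with centers $G(x)$ and radii $c\,r_0\psi(r_{j(x)})/\psi(r_0)$ are disjoint. They lie in a disc of radius $Cr_0$, and comparing volumes proves the lemma.
\end{proof}

We now alternate this covering with the gain available near planes of codimension two. This is the scheme of Naber and Valtorta \cite{NV}, which Focardi and Spadaro \cite{FoS} applied to the thin obstacle problem.

\begin{proof}[Proof of Theorem \ref{main}, part B]
Write $\Gamma'=\Gamma\cap B_{1/2}$. A subset of a ball of radius $s$ which lies within $\tau s$ of an $(n-2)$-plane is covered by at most $C_3\tau^{2-n}$ balls of radius $\tau s$, where $C_3=C_3(n)$. Fix $\tau$, a positive integer power of $\kappa$, with $C_2C_3\tau\le1/2$. Let $\delta_1$ and $J$ be given by Theorem \ref{alt}. All of these numbers are universal. Call $R$ \emph{small} if $R\le\delta_1/2$ and $\omega(R/\delta_1)\le\delta_1$. Any radius below a small radius is small, and Theorem \ref{alt} applies at every point of $\Gamma'$ and every small radius.

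Fix a small $r$, and let $M$ be the supremum of
\[
 N(\Gamma'\cap B_R(x),r)\,\phi(r)/\phi(R)
\]
over $x\in\R^n$ and small $R\ge r$. Clearly $M<\infty$. For such $x$ and $R$ take $r_0=R$. For $y\in\Gamma'\cap B_R(x)$ let $j(y)$ be the first $j\ge0$ such that $r_j<r/\tau$ or $(y,r_j)$ does not have type $2$. Since $\tau\le\kappa$, the radius $s=r_{j(y)}$ is at least $r$. We claim that
\begin{equation}\label{eq:claim}
 N(\Gamma'\cap B_s(y),r)\le(C+C_3\tau M)\,\phi(s)/\phi(r).
\end{equation}
This is trivial if $\tau\kappa^Js<r$. Otherwise $(y,s)$ does not have type $2$, so (a) or (c) of Theorem \ref{alt} holds. In case (c) the left side is at most
\[
 C_3\tau^{2-n}M\phi(\tau s)/\phi(r)\le C_3\tau M\phi(s)/\phi(r).
\]
In case (a), split $\Gamma'\cap B_s(y)$ into a universal number of sets of diameter at most $s'=\kappa^Js$. Apply Lemma \ref{cover} to each, with $i=1$, initial radius $s'$, and the constant index $j$ for which $\kappa r<\kappa^js'\le r$. Each set is then covered by at most $C_2\phi(s')/\phi(\kappa r)\le C\phi(s)/\phi(r)$ balls of radius $r$. This proves \eqref{eq:claim}.

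Now sum \eqref{eq:claim} over the cover of $\Gamma'\cap B_R(x)$ given by Lemma \ref{cover} with $i=2$. We obtain $M\le C_2(C+C_3\tau M)\le C+M/2$. So $M\le C$, which is \eqref{eq:mainB} for small $R$.

For the general case let $R_*$ be the supremum of the small radii, or $0$ if there are none. We may assume $R\ge R_*$. Put $s=\max(r,R_*/2)$. Estimate \eqref{eq:mainB} holds on balls of radius $s$, because $s=r$ or $s$ is small. Covering $B_R(x)$ by $C(R/s)^n$ such balls gives \eqref{eq:mainB} with an extra factor $R/s$. But $\omega(t)>\delta_1$ for $2s/\delta_1<t<1/2$, since $\delta_1t$ is not small. Hence $\log(R/s)\le C+\delta_1^{-2}I(s,R)$, and the extra factor is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part C]
Letting $r\to0$ in \eqref{eq:mainB} gives \eqref{eq:mainC}. By translation and scaling it remains to show that $\Gamma'$ is rectifiable. Since $\omega(0+)=0$, we can fix a small radius $r_0$. Let $\Gamma_{i,m}$ be the set of $x\in\Gamma'$ such that $(x,r_k)$ has type $i$ for all $k\ge m$.

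Let $S\subset\Gamma_{i,m}$ have diameter less than $c_0r_m$. Estimate \eqref{eq:G} applies to each finite subset of $S$, with initial radius $r_m$ and with $k(x)$ a large constant. As $I(0,1)<\infty$, these subsets embed in $\R^{n-1}$ with a common bi-Lipschitz constant. Normalize the embeddings by translations, take a diagonal limit on a countable dense subset of $S$, and extend by continuity. This gives a bi-Lipschitz embedding of $S$ in $\R^{n-1}$. So each $\Gamma_{i,m}$ is rectifiable.

Let $Z=\Gamma'\setminus\bigcup_{i,m}\Gamma_{i,m}$. By \eqref{eq:mainC},
\[
 M':=\sup_{x\in\R^n,\ m\ge0}\HH^{n-1}(Z\cap B_{r_m}(x))/\phi(r_m)<\infty.
\]
For $y\in Z\cap B_{r_m}(x)$ there is a first $k\ge m$ such that $(y,r_k)$ does not have type $2$. Alternative (a) at $(y,r_k)$ would put $y$ in $\Gamma_{1,k+J}$, so (c) holds. Since $\tau$ is a power of $\kappa$, it follows that $\HH^{n-1}(Z\cap B_{r_k}(y))\le C_3\tau M'\phi(r_k)$. Lemma \ref{cover} now gives $M'\le C_2C_3\tau M'\le M'/2$. Hence $\HH^{n-1}(Z)=0$.
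\end{proof}

\begin{corollary}[Dimension and Perimeter]
The upper Minkowski dimension of $\Gamma\cap B_{1/2}$ is at most $n-1+C\omega(0+)^2$, with $C$ universal. In particular it is at most $n-1$ when $A$ and $f$ are in VMO. If $I(0,1)<\infty$, then $\{w=0\}$ has locally finite perimeter in $B_1$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:mainB}, since $I(r,1)/\log(1/r)\to\omega(0+)^2$. The last follows from \eqref{eq:mainC}, since a set whose boundary has locally finite $\HH^{n-1}$ measure has locally finite perimeter \cite[4.5.11]{F}.
\end{proof}

\section{Sharpness}

Conformal maps built from lacunary series are a classical source of nonrectifiable curves; see \cite{P}. We turn them into free boundaries by taking for $w$ a multiple of the square of the conformal radius.

\begin{proof}[Proof of Theorem \ref{sharp}]
First let $n=2$. For $z=x+\ii y$ with $y>0$, and a small absolute constant $\epsilon>0$, define
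\[
 g(z)=\sum_{k\ge10}a_k\exp(\ii2^kz),\qquad a_k=\epsilon\,\omega_0(2^{-6k-12}),\qquad F'=\exp g.
\]
Summing the series gives $y|g'|+y^2|g''|\le C\epsilon$ and $|g|\le C\epsilon(1+\log^+(1/y))$. Thus $|F'|^{\pm1}\le2\min(y,1)^{-1/2}$, and $F$ extends continuously to the closed half plane. We normalize by $F(0)=0$.

Let $z\ne z'$ lie in the closed half plane, and let $h=|z-z'|$. Join them by the polygonal path through $z+\ii h$ and $z'+\ii h$. On its middle side $|g-g(z+\ii h)|\le C\epsilon$. At height $s$ above $z$ or $z'$ the same difference is at most $C\epsilon(1+\log(h/s))$. Integrating $F'-F'(z+\ii h)$ along the path gives, for small $\epsilon$,
\begin{equation}\label{eq:twopoint}
 \tfrac12h|F'(z+\ii h)|\le|F(z)-F(z')|\le\tfrac32h|F'(z+\ii h)|.
\end{equation}
In particular
\begin{equation}\label{eq:sep}
 |F(z)-F(z')|\ge\tfrac14\min(h,h^{3/2}).
\end{equation}
So $F$ is injective and proper, and $\Omega=F(\{y>0\})$ has boundary $F(\R)$. The distance $d$ from $F(z)$ to $\partial\Omega$ satisfies
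\begin{equation}\label{eq:d}
 \tfrac14\min(y,y^{3/2})\le d\le\tfrac32y|F'(z)|.
\end{equation}

\emph{The solution.} Set $w(F(z))=\frac12y^2|F'(z)|^2$, and $w=0$ outside $\Omega$. Writing the gradient as a complex number, we compute
\[
 (\nabla w)\circ F=F'\,(\ii y+y^2\overline{g'}),\qquad
 (\Delta w)\circ F=1-4y\,\mathrm{Im}\,g'+2y^2|g'|^2.
\]
Both $w$ and $\nabla w$ tend to zero at $\partial\Omega$, and differentiating the first formula gives $|D^2w|\le C$ in $\Omega$. Hence $w\in C^{1,1}(\R^2)$ and $\Delta w=f\chi_{\{w>0\}}$, where $f=\Delta w$ in $\Omega$ and $f=1$ elsewhere. In $\Omega$ we have
\[
 |f-1|\le Cy|g'|\le C\epsilon,\qquad |\nabla f|\le\frac{C\epsilon}{y|F'|}\le\frac{C\epsilon}d.
\]

\emph{The oscillation of $f$.} Let $B$ be a disc of radius $r\le1$. If $\dist(B,\partial\Omega)\ge r^{1/2}$, the oscillation of $f$ on $B$ is at most $C\epsilon r^{1/2}$. Otherwise $d\le3r^{1/2}$ on $B\cap\Omega$, and so $y\le16r^{1/3}$ there, by \eqref{eq:d}. In the bound
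\[
 y|g'|\le\sum_ka_k2^ky\exp(-2^ky),
\]
the terms with $2^k\le y^{-1/2}$ contribute at most $2\epsilon y^{1/2}$. The other terms have $2^{-6k-12}\le r$, and contribute at most $C\epsilon\omega_0(r)$. So for small $\epsilon$ the oscillation of $f$ on any disc of radius $r$ is at most $\omega_0(r)+r^{1/6}$. This proves the assertions about $f$ and $\omega$.

\emph{The size of $\Gamma$.} Let $T=2\pi/2^{10}$, which is a period of $g$, and let $\Sigma=F([0,T])$. By \eqref{eq:twopoint}, $|F|\le3\sqrt T<1/4$ on $[0,T]$. For $m\ge10$ put $h=2^{-m}T$. The Fourier coefficients of $x\mapsto\exp(g(x+\ii h)/2)$ are nonnegative, and they dominate those of
\[
 \prod_{k=10}^m\Big(1+\tfrac12a_k\exp(-2^kh)\exp(\ii2^kx)\Big).
\]
The terms in the expansion of this product have distinct frequencies. As $|F'|=|\exp(g/2)|^2$, Parseval's identity gives
\[
 \frac1T\int_0^T|F'(x+\ii h)|\,dx\ge\prod_{k=10}^m(1+ca_k^2).
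\]
Let $x_j=jh$. We have $|F'(x+\ii h)|\le2|F'(x_j+\ii h)|$ for $|x-x_j|\le h$. By \eqref{eq:twopoint} and the monotonicity of $\omega_0$,
\[
 L_m:=\sum_{j=0}^{2^m-1}|F(x_{j+1})-F(x_j)|\ge c\exp\Big(c\int_{2^{-6m}}^1\omega_0(t)^2\,\frac{dt}t\Big).
\]
Since $\Sigma$ is a simple arc, $\HH^1(\Sigma)\ge L_m$ for all $m$. So $\HH^1(\Sigma)=\infty$ if the integral diverges at $0$.

It suffices to prove the covering bound for $r$ below an absolute constant. Choose $m$ with $4^{-m-1}<r\le4^{-m}$. Then $\frac14h^{3/2}>2r$, so by \eqref{eq:sep} a disc of radius $r$ meets at most two of the arcs $F([x_j,x_{j+1}])$. Covering the $j$th arc takes at least $|F(x_{j+1})-F(x_j)|/(2r)$ such discs. Thus $N(\Sigma,r)\ge L_m/(4r)$. Since $2^{-6m}\le r$, this is the required bound.

For $n>2$, extend $w$ and $f$ to be independent of the remaining variables. Then $\Gamma\cap B_{1/2}$ contains the product of $\Sigma$ with an $(n-2)$-dimensional ball of radius $1/4$. This product contains at least $cr^{2-n}$ copies of $\Sigma$ at mutual distance at least $3r$, which gives the covering bound. By Eilenberg's inequality \cite[2.10.25]{F}, it has infinite $\HH^{n-1}$ measure when $\HH^1(\Sigma)=\infty$.
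\end{proof}

\begin{remark}[Special Moduli]
A constant $\omega_0$ shows that the power $2$ in the bound $n-1+C\omega(0+)^2$ for the Minkowski dimension is optimal. Suppose instead that $\omega(t)=O(|\log t|^{-a})$ as $t\to0$, with $a>0$. Then $\theta(x,r)=O(|\log r|^{-a})$ locally uniformly on the regular set, and this set is $C^1$ if $a>1$. The whole free boundary has locally finite $\HH^{n-1}$ measure if $a>1/2$, and this can fail if $a\le1/2$.
\end{remark}

\end{document}
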